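\documentclass{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amssymb,amsfonts,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\G}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\Sig}{\mathbf{\Sigma}^1_2}
\newcommand{\Coan}{\mathbf{\Pi}^1_1}
\newcommand{\eps}{\varepsilon}
\newcommand{\rest}{{\restriction}}
\newcommand{\cat}{{}^\frown}
\DeclareMathOperator{\asdim}{asdim}
\DeclareMathOperator{\asi}{asi}
\DeclareMathOperator{\err}{err}

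\begin{document}

\title{A Complexity Dichotomy for Finite Borel Asymptotic Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that finite Borel asymptotic dimension is $\Sig$-complete on the lifts of \emph{every} locally finite Borel graph whose Borel and classical asymptotic dimensions differ. So on any $\Coan$ class of graphs closed under lifts, the problem either agrees with the classical one or is $\Sig$-complete. The second alternative holds for the free Borel actions of each finitely generated nonamenable group of finite asymptotic dimension. The same method shows that hyperfiniteness is $\Sig$-complete if and only if it differs from measure-hyperfiniteness.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{Borel asymptotic dimension} $\asdim_B(\G)$ of a locally finite Borel graph $\G$ was defined by Conley, Jackson, Marks, Seward and Tucker-Drob \cite{cjmst2023}, together with a relaxation of it, the \emph{asymptotic separation index} $\asi_B(\G)$. They proved that if $\asdim_B(\G)$ is finite, then $\G$ is hyperfinite and $\asdim_B(\G)$ equals the classical asymptotic dimension $\asdim(\G)$. Thus the two dimensions can differ in only one way: the classical one is finite and the Borel one is infinite.

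Greb\'ik and Higgins \cite{gh2026} proved that finiteness of $\asdim_B$ is a $\Sig$-complete property of locally finite Borel graphs. Their work belongs to a line of complexity results begun by Todor\v{c}evi\'c and Vidny\'anszky \cite{tv2021} (see also \cite{bcggrv2024,fsv2024,bk2026}). The proof is tied to one example, the shift graph on $[\N]^\N$, and to a combinatorial description of the dimension that is specific to graphs generated by a function. Unbounded degrees are unavoidable in that setting, and they ask what happens in bounded degree.

Our main result shows that no special feature of the example is needed: the shift graph can be replaced by any graph for which the two dimensions differ. A \emph{lift} of $\G$ is a Borel graph $\cH$ with a Borel map $V(\cH)\to V(\G)$ that sends each component of $\cH$ isomorphically onto a component of $\G$. A property is \emph{$\Sig$-complete on the lifts of $\G$} if there is a Borel family $(\G_\sigma)_{\sigma\in\N^\N}$ of lifts of $\G$ such that the set of $\sigma$ for which $\G_\sigma$ has the property is $\Sig$-complete.

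\begin{thm}\label{thm:main}
Let $\G$ be a locally finite Borel graph.
\begin{enumerate}
\item[(i)] If $\asdim_B(\G)\neq\asdim(\G)$, then finite Borel asymptotic dimension is $\Sig$-complete on the lifts of $\G$.
\item[(ii)] If $\asi_B(\G)=\infty$, then finite asymptotic separation index is $\Sig$-complete on the lifts of $\G$.
\end{enumerate}
\end{thm}

The theorem of \cite{gh2026} follows by applying (i) to the shift graph. Lifts preserve every condition on the isomorphism types of components, such as a bound on degrees or growth, or an excluded minor. They also preserve hyperfiniteness, and being generated by a free action of a given group. For all classes of this kind we get an exact criterion.

\begin{cor}\label{cor:classes}
Let $\mathcal K$ be a class of locally finite Borel graphs that is closed under lifts and is $\Coan$ in the codes. Exactly one of the following holds.
\begin{enumerate}
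\item[(i)] We have $\asdim_B=\asdim$ on $\mathcal K$, and $\{\G\in\mathcal K:\asdim_B(\G)<\infty\}$ is $\Coan$.
\item[(ii)] The set $\{\G\in\mathcal K:\asdim_B(\G)<\infty\}$ is $\Sig$-complete.
\end{enumerate}
\end{cor}

Theorem~\ref{thm:main} comes from the structural result below. It refers to \emph{large lifts} (Definition~\ref{def:large}). Roughly, these are obtained from $\N^\N$ many copies of a graph by deleting each component from a $\sigma$-compact set of copies. A graph is \emph{measure-hyperfinite} if, for each Borel probability measure on its vertex set, its connectedness relation is hyperfinite on a conull Borel set.

\begin{thm}\label{thm:structure}
Let $\G$ be a locally finite Borel graph.
\begin{enumerate}
\item[(i)] If $\G$ is not measure-hyperfinite, then it has a hyperfinite lift $\cH$ with $\asi_B(\cH)=\infty$.
\item[(ii)] If $\G$ is measure-hyperfinite, then there are graphs $\G=\G_0,\G_1,\G_2,\G_3$, each a large lift of the preceding one, such that $\G_3$ is hyperfinite and $\asi_B(\G_3)\le1$.
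\end{enumerate}
\end{thm}

Part (i) also supplies graphs to which Theorem~\ref{thm:main} applies. In the next statement, an action of a finitely generated group is identified with its Schreier graph.

\begin{cor}\label{cor:groups}
Let $\Gamma$ be a finitely generated group.
\begin{enumerate}
\item[(i)] Suppose that $\Gamma$ is nonamenable. Then the free Borel actions of $\Gamma$ with $\asi_B<\infty$ form a $\Sig$-complete set. If $\asdim(\Gamma)<\infty$, then so do those with $\asdim_B<\infty$. In both cases hardness is witnessed by a family of hyperfinite actions.
\item[(ii)] For arbitrary $\Gamma$, finite Borel asymptotic dimension holds for no nonempty free Borel action of $\Gamma$, for all of them, or for a $\Sig$-complete set of them.
\end{enumerate}
\end{cor}

No free subgroups are assumed in (i). Any single instance, for example $\Gamma=(\mathbb Z/2\mathbb Z)^{*3}$, gives a positive answer to the bounded-degree question \cite[Question~6.1]{gh2026}.

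One motivation for \cite{gh2026} was the problem, going back to \cite{djk1994}, of whether hyperfiniteness is $\Sig$-complete. Theorem~\ref{thm:structure}(ii) shows that this problem is equivalent to another well-known one.

\begin{thm}\label{thm:hyp}
The set of hyperfinite locally finite Borel graphs is $\Sig$-complete if and only if some measure-hyperfinite locally finite Borel graph is not hyperfinite. Otherwise this set is $\Coan$.
\end{thm}

\begin{remark}[Comparison with earlier work]
Every countable Borel equivalence relation is generated by a locally finite Borel graph \cite[Theorem~3.12]{jkl2002}, so Theorem~\ref{thm:hyp} applies to these relations as well. Frisch, Shinko and Vidny\'anszky \cite{fsv2024} derived $\Sig$-completeness from the existence of an increasing union of hyperfinite relations that is not hyperfinite. Such unions are measure-hyperfinite, so Theorem~\ref{thm:hyp} contains their result. It also shows that a single non-hyperfinite Borel action of a countable amenable group would make hyperfiniteness $\Sig$-complete. We do not determine which case of Theorem~\ref{thm:hyp} holds.
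\end{remark}

Section~\ref{sec:prelim} fixes notation and states the results that we quote. Section~\ref{sec:complexity} gives the criterion for $\Sig$-completeness. We prove Theorem~\ref{thm:structure}(i) in Section~\ref{sec:nonhyp}. Section~\ref{sec:sparse} contains the main construction behind Theorem~\ref{thm:structure}(ii), and the proofs are completed in Section~\ref{sec:mh}. Section~\ref{sec:open} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

Throughout, $\G$ is a locally finite Borel graph on a standard Borel space $X$, viewed as a symmetric set of ordered pairs. We write $E$ for its connectedness relation, $[x]$ for the component of $x$, $\rho$ for the path metric, and $B_r(A)$ for the set of points within distance $r$ of $A$. The \emph{$r$-components} of $U\subseteq X$ are the components of the graph on $U$ that joins points at distance at most $r$.

The number $\asdim_B(\G)$ is the least $d$ such that, for every $r$, the space $X$ is covered by $d+1$ Borel sets whose $r$-components have uniformly bounded diameter. Dropping the word ``Borel'' gives $\asdim(\G)$. Keeping it, but asking only that the $r$-components be finite, gives $\asi_B(\G)$. Upper bounds on these three numbers pass to lifts, as does hyperfiniteness, since witnesses can be pulled back. A lift of a lift is a lift.

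\begin{thm}[{\cite[Section~4]{cjmst2023}}]\label{thm:cjmst}
If $\asi_B(\G)<\infty$, then $\asdim_B(\G)=\asdim(\G)$.
\end{thm}

We use the standard closure properties of hyperfiniteness \cite[Proposition~1.3]{jkl2002}. In particular, $E$ is hyperfinite if its restriction to a Borel set meeting every class is hyperfinite, or if it has a hyperfinite subrelation with finitely many classes in each $E$-class. We also use the Arsenin--Kunugui theorem \cite[18.18]{kechris1995}: a Borel set with $\sigma$-compact sections has a Borel projection and a Borel uniformization.

\medskip\noindent{\bf Amenability.}
A \emph{kernel} is a Borel function $\lambda:E\to[0,1]$ such that each $\lambda_x=\lambda(x,\cdot)$ is a probability vector on $[x]$. Put
\[
\err(\lambda,x)=\max\{\|\lambda_x-\lambda_y\|_1:(x,y)\in\G\},
\]
with $\max\emptyset=0$. We call $\G$ \emph{amenable} if there are kernels $\lambda^n$ with $\err(\lambda^n,\cdot)\to0$ pointwise, and \emph{uniformly amenable} if the convergence can be made uniform. Uniform notions of this type are studied in \cite{et2024,nv2025}. We put no condition on the supports.

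\begin{thm}[Connes--Feldman--Weiss \cite{cfw1981}]\label{thm:cfw}
Let $\mu$ be an $E$-quasi-invariant Borel probability measure. If there are kernels $\lambda^n$ with $\err(\lambda^n,\cdot)\to0$ in $\mu$-measure, then $E$ is hyperfinite on a $\mu$-conull Borel set.
\end{thm}

The next result extends the theorem of Gaboriau and Lyons \cite{gl2009}. Here ``pmp'' means probability measure preserving.

\begin{thm}[{Bowen--Hoff--Ioana \cite[Theorem~A]{bhi2018}}]\label{thm:bhi}
An ergodic pmp countable Borel equivalence relation that is not hyperfinite almost everywhere has a class-bijective pmp extension that contains almost every orbit of a free pmp action of the free group $\F_2$.
\end{thm}

We also need an example that was obtained with Marks's determinacy method \cite{marks2016}.

\begin{thm}[{\cite[Proposition~1.2 and the proof of Theorem~1.7]{cjmst2020}}]\label{thm:mean}
There is a free hyperfinite Borel action of $(\mathbb Z/2\mathbb Z)^{*3}$, and hence of its subgroup $\F_2$, that preserves a finitely additive probability measure defined on all Borel sets.
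\end{thm}

\noindent{\bf Families and codes.}
A \emph{Borel family} of graphs indexed by a Polish space $I$ is a Borel graph on a Borel subset of some $I\times Y$, with no edges between different vertical sections. A Borel family gives a Borel map from $I$ to codes of graphs, so hardness for a family implies hardness in the codes. See \cite[Section~1]{fsv2024} for the coding.

A property $\cP$ of locally finite Borel graphs is \emph{admissible} if it passes to lifts and, in each Borel family, it holds on a $\Sig$ set of indices. Note that the restriction of a graph to an invariant Borel set is a lift of it. Hyperfiniteness, $\asi_B<\infty$ and $\asdim_B<\infty$ are admissible.

\section{Complexity from large lifts}\label{sec:complexity}

Let $I$ be Polish and let $B\subseteq I\times X$ be a Borel set whose sections $B_i$ are $E$-invariant. We write $\G[B]$ for the graph on $B$ that joins $(i,x)$ to $(i,y)$ when $(x,y)\in\G$. It is a lift of $\G$.

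\begin{defn}\label{def:large}
A Borel set $U\subseteq\N^\N\times X$ with $E$-invariant sections is \emph{large} if $\{p:(p,x)\notin U\}$ is $\sigma$-compact for every $x\in X$. We then call $\G[U]$ a \emph{large lift} of $\G$.
\end{defn}

\begin{lem}\label{lem:large}
Let $Y^j_s\subseteq X$ be Borel, where $s\in\N^{<\N}$ and $j$ ranges over a countable set. Suppose that for all $j$, $s$ and $x$ we have $x\in Y^j_{s\cat a}$ for all but finitely many $a\in\N$. Then
\[
U=\{(p,x):\text{for all $j$ and $y\in[x]$ there are infinitely many $n$ with } y\in Y^j_{p\rest n}\}
\]
is large.
\end{lem}

\begin{proof}
The set $U$ is Borel and has invariant sections. For fixed $j$, $y$ and $s$, the extensions $p$ of $s$ with $y\notin Y^j_{p\rest n}$ for all $n>|s|$ are the branches of a finitely branching tree. The set $\{p:(p,x)\notin U\}$ is a countable union of these compact sets.
\end{proof}

The following criterion is a variant of \cite[Theorem~3.1]{fsv2024}, which rests on \cite{tv2021}. We need it for an arbitrary admissible property, so we include a proof. The diagonal argument is the one used by Bernshteyn and K\'atay \cite{bk2026}.

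\begin{prop}\label{pr:criterion}
Let $\cP$ be admissible. If $\G$ fails $\cP$ and some large lift $\G[U]$ has $\cP$, then $\cP$ is $\Sig$-complete on the lifts of $\G$.
\end{prop}

\begin{proof}
Fix a $\Sig$-complete set $A\subseteq\N^\N$. For a tree $T$ on $\N^3$ and $\sigma\in\N^\N$, let
\[
B(T,\sigma)=\{(c,x)\in\N^\N\times X:\ \forall p\ \big((\sigma,c,p)\in[T]\Rightarrow(p,x)\in U\big)\}.
\]
This set has invariant sections, and it is Borel jointly in $(T,\sigma)$ by the Arsenin--Kunugui theorem. The well-orders of $\N$ form a complete $\Coan$ set. Hence there are continuous maps $L$ and $M$ into the space of linear orders of $\N$ such that
\begin{align*}
\G[B(T,\sigma)]\text{ has }\cP&\iff\exists c\in\N^\N\ \ L(T,\sigma,c)\text{ is a well-order},\\
\sigma\in A&\iff\exists\tau\in\N^\N\ \ M(\sigma,\tau)\text{ is a well-order}.
\end{align*}
Using a homeomorphism, view each $p\in\N^\N$ as a triple $(i,\tau,f)\in2\times\N^\N\times\N^\N$. Let $C$ be the closed set of all $(T,\sigma,c,p)$ such that either $i=0$ and $f$ is strictly decreasing in $L(T,\sigma,c)$, or $i=1$ and $f$ embeds $M(\sigma,\tau)$ into $L(T,\sigma,c)$.

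Define a tree $T$ level by level. A node of length $n$ belongs to $T$ if it is an initial segment of $(\sigma,c,p)$ for some $(T',\sigma,c,p)\in C$ such that $T'$ agrees with $T$ on nodes of length less than $n$. Since $C$ is closed,
\[
[T]=\{(\sigma,c,p):(T,\sigma,c,p)\in C\}.
\]
Put $\G_\sigma=\G[B(T,\sigma)]$ and $F(\sigma,c)=\{p:(\sigma,c,p)\in[T]\}$. We show that $\G_\sigma$ has $\cP$ if and only if $\sigma\in A$.

First, $F(\sigma,c)$ is never empty. If it were, then $L(T,\sigma,c)$ would be a well-order, so $\G_\sigma$ would have $\cP$. But the section of $B(T,\sigma)$ at $c$ would be all of $X$, so $\G$ would have $\cP$ too.

Suppose that $\G_\sigma$ has $\cP$, and choose $c$ such that $L(T,\sigma,c)$ is a well-order. Any element of $F(\sigma,c)$ embeds some $M(\sigma,\tau)$ into this well-order. Thus $\sigma\in A$.

Conversely, let $\sigma\in A$, and choose $\tau$ such that $M(\sigma,\tau)$ is a well-order of the least possible type $\alpha$. As $F(\sigma,c)\ne\emptyset$, no $L(T,\sigma,c)$ is a well-order of type less than $\alpha$. Given $c$, try to remove the least remaining element of $L(T,\sigma,c)$ for $\alpha$ steps. If this succeeds, we obtain an embedding of $M(\sigma,\tau)$. Otherwise we reach a nonempty set with no least element, and we obtain a decreasing sequence by always taking the numerically first available term. Since $\alpha$ is a fixed countable ordinal, this defines a Borel map $c\mapsto p(c)\in F(\sigma,c)$. The map $(c,x)\mapsto(p(c),x)$ makes $\G_\sigma$ a lift of $\G[U]$. So $\G_\sigma$ has $\cP$.
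\end{proof}

\section{Graphs that are not measure-hyperfinite}\label{sec:nonhyp}

In this section we prove Theorem~\ref{thm:structure}(i). The plan is to map a free pmp action of $\F_2$ into $E$, and to use this map to attach the action from Theorem~\ref{thm:mean} to the components of $\G$.

\begin{lem}\label{lem:asiUA}
If $\asi_B(\G)<\infty$, then $\G$ is uniformly amenable.
\end{lem}

\begin{proof}
Let $d=\asi_B(\G)$ and $r\ge1$. Cover $X$ by Borel sets $U_0,\dots,U_d$ with finite $3r$-components, and put $f_i(x)=\max\{0,1-\rho(x,U_i)/r\}$. If $f_i(x)>0$, let $\nu_{i,x}$ be the uniform measure on the unique $3r$-component of $U_i$ at distance less than $r$ from $x$. This measure is the same for adjacent vertices at which it is defined. So the vector $\sum_if_i(x)\nu_{i,x}$ changes by at most $(d+1)/r$ along an edge, and it has norm at least $1$. Normalizing gives a kernel with error at most $2(d+1)/r$.
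\end{proof}

\begin{lem}\label{lem:F2}
If $\G$ is not measure-hyperfinite, then there are a free pmp Borel action of $\F_2$ on a standard probability space $(Z,\nu)$ and a Borel map $\pi:Z\to X$ that sends each orbit injectively into an $E$-class.
\end{lem}

\begin{proof}
Let $\mu$ be a probability measure for which $E$ is not hyperfinite almost everywhere. Averaging $\mu$ over a countable group that generates $E$, we may assume that it is quasi-invariant. Consider the Maharam extension $\tilde E$ on $X\times\R$. It relates $(x,t)$ to $(y,t+c(x,y))$ for $x\mathrel Ey$, where $c$ is the logarithm of the Radon--Nikodym cocycle, with the sign chosen so that $\tilde E$ preserves $e^t\,d\mu\,dt$.

Suppose that $\tilde E$ is almost everywhere an increasing union of finite Borel subrelations $F_n$. Let $\lambda^{n,t}_x$ be the projection to $X$ of the uniform measure on the $F_n$-class of $(x,t)$, and let $\kappa^{n,k}_x=\frac1k\int_0^k\lambda^{n,t}_x\,dt$. For almost every $(x,t)$ and every $y\in[x]$, we have $\lambda^{n,t}_x=\lambda^{n,t+c(x,y)}_y$ for all large $n$. Therefore
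\[
\limsup_n\|\kappa^{n,k}_x-\kappa^{n,k}_y\|_1\le 2|c(x,y)|/k
\]
for almost every $x$ and every $y\in[x]$. A diagonal sequence of these kernels contradicts Theorem~\ref{thm:cfw}.

So $\tilde E$ is not hyperfinite almost everywhere. The same is then true of its restriction to some set $X\times[-k,k]$, which has finite measure, and hence of some ergodic component of this restriction. Apply Theorem~\ref{thm:bhi} to that component, compose the extension map with the projection to $X$, and discard an invariant null set.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}(i)]
Take $(Z,\nu)$ and $\pi$ from Lemma~\ref{lem:F2}. Let $\F_2=\langle a,b\rangle$ act on $Y$ as in Theorem~\ref{thm:mean}, with invariant finitely additive measure $m$. The diagonal action on $\Omega=Y\times Z$ is free and hyperfinite, because the action on $Y$ is. For $u=(y,z)$ write $\pi(u)=\pi(z)$.

Let $\F_2$ act on the first coordinate of $\{(u,x)\in\Omega\times X:\pi(u)\mathrel Ex\}$. This action has a Borel transversal: enumerate $[x]$ in a Borel way from $x$, and select the point $u$ of the orbit for which $\pi(u)$ appears first. So the quotient $W$ is standard Borel. Write its points as $[u,x]$, and let $r([u,x])\in\F_2\cdot u$ be the selected point. Define $\cH$ on $W$ by joining $[u,x]$ to $[u,x']$ when $(x,x')\in\G$. Then $[u,x]\mapsto x$ makes $\cH$ a lift of $\G$.

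The Borel map $\iota(u)=[u,\pi(u)]$ is injective and its image meets every component of $\cH$. Moreover, $\iota(u)$ and $\iota(u')$ lie in the same component exactly when $u$ and $u'$ lie in the same orbit. Hence $\cH$ is hyperfinite.

By Lemma~\ref{lem:asiUA}, it remains to show that $\cH$ is not uniformly amenable. Choose $\eps>0$ such that
\[
\int\min\{1,\eps\rho(\pi(z),\pi(sz))\}\,d\nu(z)\le\tfrac14\qquad\text{for }s\in\{a,b\}.
\]
Suppose that $\lambda$ is a kernel for $\cH$ with error at most $\eps$ everywhere. Let $\beta_u=r_*\lambda_{\iota(u)}$, a probability measure on $\F_2\cdot u$. For $u=(y,z)$, the distance in $\cH$ from $\iota(u)$ to $\iota(su)$ is $\rho(\pi(z),\pi(sz))$. So $\|\beta_u-\beta_{su}\|_1\le\eps\rho(\pi(z),\pi(sz))$.

For $s\in\{a^{\pm1},b^{\pm1}\}$, let $H_s$ be the set of reduced words with rightmost letter $s$, and put
\[
f_s(u)=\beta_u(H_s\cdot u),\qquad g_s(y)=\int f_s(y,z)\,d\nu(z).
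\]
The four sets $H_s\cdot u$ are disjoint, so the Borel functions $g_s$ satisfy $\sum_sg_s\le1$. On the other hand, $H_s\cdot u$ and $H_{s^{-1}}\cdot su$ partition the orbit of $u$. Hence $f_s(u)+f_{s^{-1}}(su)\ge1-\min\{1,\|\beta_u-\beta_{su}\|_1\}$. Since $\nu$ is invariant, this gives
\[
g_s(y)+g_{s^{-1}}(sy)\ge\tfrac34\qquad\text{for }s\in\{a,b\}\text{ and }y\in Y.
\]
Integrating against the invariant measure $m$, we get $1\ge\sum_s\int g_s\,dm\ge\frac32$, which is absurd.
\end{proof}

\section{Sparse labelings of uniformly amenable graphs}\label{sec:sparse}

The aim of this section is the following statement. It assumes no bound on degrees or on asymptotic dimension.

\begin{prop}\label{pr:three}
If $\G$ is uniformly amenable, then there are finite-to-one Borel maps $g_n:X\to X$ with $g_n(x)\in[x]$ such that, for every finite subset $S$ of a component, $|g_n(S)|\le3$ for all large $n$.
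\end{prop}

Let $\Lambda$ be the standard Borel space of nonempty finite subsets of components. We refer to its elements as \emph{labels}. A \emph{sparse labeling} $q$ of a set of vertices assigns to each of its vertices $x$ a probability vector $q_x$ supported on at most three labels, each of which contains $x$. Its \emph{loss} on an edge is
\[
\ell_q(x,y)=\tfrac14\|q_x-q_y\|_1^2\in[0,1].
\]
We will build Borel sparse labelings $q^n$ of $X$ whose losses are summable on every edge. To do so, we give each edge a positive weight that can never exceed $1$. At stage $n$ this weight is multiplied by at least $1+\theta\ell_{q^n}$, up to a summable error, where $\theta>0$ is an absolute constant.

\subsection{Two finite lemmas}

For $D\in\Lambda$, the symbol $\sum_{x,y}$ denotes a sum over the ordered pairs of adjacent vertices of $D$, and $\sum_y$ denotes a sum over the neighbors of $x$ in $D$.

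\begin{lem}\label{lem:PF}
Let $D\in\Lambda$, let $v$ be a positive symmetric function on the edges of $D$, and let $b:D\to\R$. The following are equivalent.
\begin{enumerate}
\item[(a)] $\sum_{x,y}v(x,y)\varphi(x)\varphi(y)\le\sum_xb(x)\varphi(x)^2$ for all $\varphi:D\to[0,\infty)$.
\item[(b)] There is $\psi:D\to(0,\infty)$ with $\sum_yv(x,y)\psi(y)\le b(x)\psi(x)$ for all $x$.
\item[(c)] There is a positive function $R$ on the ordered edges of $D$ with $R(x,y)R(y,x)=v(x,y)^2$ on each edge and $\sum_yR(x,y)\le b(x)$ for all $x$.
\end{enumerate}
\end{lem}

\begin{proof}
Assume (a). On each component of the induced graph on $D$, the matrix $v-\operatorname{diag}(b)$ has a positive eigenvector by the Perron--Frobenius theorem. Its eigenvalue is at most $0$ by (a), which gives (b). For (b)$\Rightarrow$(c), take $R(x,y)=v(x,y)\psi(y)/\psi(x)$. For (c)$\Rightarrow$(a), sum the inequalities $2v(x,y)\varphi(x)\varphi(y)\le R(x,y)\varphi(x)^2+R(y,x)\varphi(y)^2$.
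\end{proof}

The second lemma is the reason for the number three. It is a discrete form of the random projection argument of Hardt, Kinderlehrer and Lin \cite{hkl1988} from the theory of harmonic maps.

\begin{lem}\label{lem:interp}
There is an absolute constant $C\ge1$ with the following property. Let $q$ be a sparse labeling of $D\in\Lambda$, and let $\eta:D\to[0,1]$. Then there is a random sparse labeling $q'$ of $D$ such that $q'_x=q_x$ when $\eta(x)=0$, $q'_x=\delta_D$ when $\eta(x)=1$, and on every edge of $D$
\[
\mathbb E\,\ell_{q'}(x,y)\le C\big(\ell_q(x,y)+(\eta(x)-\eta(y))^2\big).
\]
\end{lem}

\begin{proof}
The vectors $u_x=(1-\eta(x))q_x+\eta(x)\delta_D$ have at most four atoms, and
\[
\|u_x-u_y\|_1\le\|q_x-q_y\|_1+2|\eta(x)-\eta(y)|.
\]
For the finitely many labels $i$ involved, choose $\xi_i$ independently and uniformly from $[1,2]$. For a probability vector $u$ with at most four atoms among these labels, let $t(u)$ be the fourth largest of the numbers $u(i)/\xi_i$, with $t(u)=0$ if $u$ has fewer than four atoms. Put
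\[
\hat u(i)=\max\{0,u(i)-t(u)\xi_i\}.
\]
Then $\hat u$ has at most three atoms, all of them atoms of $u$, and $\hat u=u$ if $u$ has at most three atoms. We have $|t(u)-t(u')|\le\|u-u'\|_\infty$. Since $u$ and $u'$ involve at most eight labels, $\|\hat u-\hat u'\|_1\le17\|u-u'\|_1$.

Suppose that $u$ has four atoms and $\|\hat u\|_1\le s\le\frac12$. On these atoms $\hat u=u-t(u)\xi$, so $t(u)\ge\frac1{16}$. Thus the corresponding point $\xi\in[1,2]^4$ lies within distance $16s$ of the line $\R u$. This event has probability $O(s^3)$, uniformly in $u$. It follows that $\hat u\ne0$ almost surely and that $\mathbb E\|\hat u\|_1^{-2}$ is bounded by an absolute constant.

Set $q'_x=\hat u_x/\|\hat u_x\|_1$. Then $\|q'_x-q'_y\|_1\le34\|u_x-u_y\|_1/\|\hat u_x\|_1$. Square this and take expectations.
\end{proof}

\subsection{A Hardy inequality for the loss}

A \emph{transition function} is a Borel map $P:\G\to(0,1]$ such that the sum of $P(x,y)$ over all neighbors $y$ of $x$ is at most $1$ for every $x$. Its \emph{weight} is $w_P(x,y)=\sqrt{P(x,y)P(y,x)}\in(0,1]$. The next proposition does not use amenability.

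\begin{prop}\label{pr:hardy}
There is an absolute constant $\theta>0$ such that, for every transition function $P$ and every $\eps\in(0,1)$, there is a Borel sparse labeling $q$ of $X$ with
\begin{equation}\label{eq:hardy}
\sum_{(x,y)\in\G}w_P(x,y)\big(1+\theta\ell_q(x,y)\big)\varphi(x)\varphi(y)\le(1+\eps)\sum_{x}\varphi(x)^2
\end{equation}
for all finitely supported $\varphi:X\to[0,\infty)$.
\end{prop}

\begin{proof}
We obtain $q$ from a local improvement process that stabilizes at each vertex. We then show that $q$ nearly minimizes an energy on every finite set, and deduce \eqref{eq:hardy} from this. Put $w=w_P$, $\tau=\eps/136$ and $\kappa=\tau\eps/2$.

\medskip\noindent\emph{The process.}
A \emph{state} is a pair $(q,R)$, where $q$ is a sparse labeling of $X$ and $R:\G\to(0,\infty)$ satisfies
\[
R(x,y)R(y,x)=w(x,y)^2\big(1+\tau\ell_q(x,y)\big)^2.
\]
The \emph{load} of $x$ is the sum of $R(x,y)$ over all neighbors $y$ of $x$. For $D\in\Lambda$ let $D^\circ=\{x:B_1(x)\subseteq D\}$. A \emph{move on $D$} passes to another state in such a way that
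\begin{itemize}
\item the set $A$ of vertices at which $q$ changes is a nonempty subset of $D^\circ$;
\item $R$ changes only on edges with both ends in $D$;
\item no load increases, and the load of each vertex of $A$ decreases by at least $\kappa$.
\end{itemize}
Moves on disjoint sets can be made simultaneously.

Start from $q_x=\delta_{\{x\}}$ and $R=(1+\tau)P$, so that all loads are at most $1+\tau$. By \cite[Lemma~7.3]{km2004}, $\Lambda$ is a countable union of Borel families of pairwise disjoint sets. List these families so that each occurs infinitely often. At step $n$, make a move on every member of the $n$th family on which a move is possible. Only countably many labels are available on a given $D$, and the moves that use a fixed finite set of labels form a semialgebraic subset of a Euclidean space. So the set of moves on $D$ is $\sigma$-compact, and each step can be performed in a Borel way by the Arsenin--Kunugui theorem.

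Loads are nonnegative, so $q_x$ changes at most $(1+\tau)/\kappa$ times. Let $q$ be the limit. It is a Borel sparse labeling, and we write $\ell=\ell_q$.

\medskip\noindent\emph{The energy on a finite set.}
It is enough to prove \eqref{eq:hardy} when $\varphi$ is supported in one component. Choose $D\in\Lambda$ such that $\varphi$ is supported in $D^\circ$. The set $D$ is treated at some step after the labeling has stabilized on $D$. In the state $(q^*,R)$ at the start of that step, $q^*$ agrees with $q$ on $D$ and no move on $D$ is possible. From now on all sums are taken within $D$.

Let $b(x)=\sum_yR(x,y)\le1+\tau$. Lemma~\ref{lem:PF} gives $\psi:D\to(0,\infty)$ satisfying (b) for $v=w(1+\tau\ell)$. Define
\[
c(x,y)=w(x,y)\psi(x)\psi(y),\qquad m(x)=\psi(x)^2,\qquad\cE(f)=\sum_{x,y}c(x,y)(f(x)-f(y))^2,
\]
and regard $m$ as a measure on $D$. We omit the arguments $(x,y)$ of functions on edges. The choice of $\psi$ says that
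\begin{equation}\label{eq:degree}
\sum_yc\,(1+\tau\ell)\le b(x)m(x)\le(1+\tau)m(x).
\end{equation}
Multiplying the first inequality by $f(x)^2$, summing and symmetrizing, we get for every $f:D\to[0,\infty)$
\begin{equation}\label{eq:ground}
\sum_{x,y}c\,(1+\tau\ell)f(x)f(y)+\tfrac12\cE(f)\le\sum_xb(x)m(x)f(x)^2.
\end{equation}

\begin{claim}\label{cl:min}
If $q'$ is a sparse labeling of $D$ that agrees with $q$ outside $D^\circ$, then
\[
\sum_{x,y}c\,\ell\le J(q'):=\sum_{x,y}c\,\ell_{q'}+\eps\,m(\{x:q'_x\ne q_x\}).
\]
\end{claim}

\begin{proof}
Suppose that there is a counterexample. Consider the sparse labelings of $D$ that agree with $q$ outside $D^\circ$ and use only labels occurring on $D$ in $q$ or in the counterexample. They form a compact set on which $J$ is lower semicontinuous. Let $q'$ minimize $J$ on this set. Then $A=\{x:q'_x\ne q_x\}$ is nonempty. We show that $q'$ is part of a move on $D$.

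Put $\Delta=\ell_{q'}-\ell$. Then $|\Delta|\le1$, and $\Delta$ vanishes on edges with no end in $A$. Let $\sum^*$ denote a sum over the ordered edges with an end in $A$. For $S\subseteq D$, compare $q'$ with the labeling that equals $q$ on $S$ and $q'$ elsewhere. Minimality gives
\[
\sum_{x,y\in S}c\,\Delta+\eps\,m(A\cap S)\le\sum\nolimits^*c\,|1_S(x)-1_S(y)|.
\]
Given $f:D\to[0,\infty)$, take $S=\{f^2>t\}$ and integrate over $t>0$:
\[
\sum_{x,y}c\,\Delta\min\{f(x),f(y)\}^2+\eps\sum_{x\in A}m(x)f(x)^2\le\sum\nolimits^*c\,|f(x)^2-f(y)^2|.
\]
Since $0\le f(x)f(y)-\min\{f(x),f(y)\}^2\le|f(x)^2-f(y)^2|$, it follows that
\[
\sum_{x,y}c\,\Delta f(x)f(y)+\eps\sum_{x\in A}m(x)f(x)^2\le4\sum_{x\in A}\sum_yc\,|f(x)^2-f(y)^2|.
\]
Now use $|f(x)^2-f(y)^2|\le\frac\eps{16}f(x)^2+\frac{17}\eps(f(x)-f(y))^2$, together with $\sum_yc\le2m(x)$ from \eqref{eq:degree}. The right side is at most $\frac\eps2\sum_{x\in A}m(x)f(x)^2+\frac{68}\eps\cE(f)$. Multiplying by $\tau$, we obtain
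\[
\tau\sum_{x,y}c\,\Delta f(x)f(y)+\kappa\sum_{x\in A}m(x)f(x)^2\le\tfrac12\cE(f).
\]
Combined with \eqref{eq:ground}, this gives
\[
\sum_{x,y}c\,(1+\tau\ell_{q'})f(x)f(y)\le\sum_x\big(b(x)-\kappa1_A(x)\big)m(x)f(x)^2.
\]
Every nonnegative function on $D$ has the form $f\psi$. So Lemma~\ref{lem:PF}(a) holds for $w(1+\tau\ell_{q'})$ and $b-\kappa1_A$, and part (c) provides new values of $R$ on the edges of $D$. The loss of any other edge is unaffected, as $A\subseteq D^\circ$. We have found a move on $D$, which is a contradiction.
\end{proof}

The next claim combines Widman's hole-filling argument \cite{widman1971} with Maz'ya's truncation method \cite{mazya2011}.

\begin{claim}\label{cl:hole}
There is an absolute constant $C_1$ such that, for all $f:D\to[0,\infty)$ supported in $D^\circ$,
\[
\sum_{x,y}c\,\ell f(x)f(y)\le C_1\Big(\cE(f)+\eps\sum_xm(x)f(x)^2\Big).
\]
\end{claim}

\begin{proof}
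Let $\delta=1/(14C)$, with $C$ from Lemma~\ref{lem:interp}. To each edge attach the numbers
\[
\alpha=\frac{\min\{f(x),f(y)\}}{1+\delta},\qquad\beta=\max\{f(x),f(y)\},\qquad d=|f(x)-f(y)|.
\]
Then $\beta=(1+\delta)\alpha+d$, and so
\begin{equation}\label{eq:ab}
\beta^2\le(1+\delta)^3\alpha^2+(1+1/\delta)d^2\le(1+7\delta)\alpha^2+2d^2/\delta.
\end{equation}

For $t>0$, let $\eta_t(x)$ be $(f(x)-t)/(\delta t)$, truncated to $[0,1]$. Apply Lemma~\ref{lem:interp} to $q$ and $\eta_t$. The resulting labeling differs from $q$ only on $\{f>t\}\subseteq D^\circ$. Its loss is $0$ on the edges with $t\le\alpha$, and equals $\ell$ on the edges with $t\ge\beta$. Taking expectations in Claim~\ref{cl:min}, we get
\begin{equation}\label{eq:level}
\sum_{x,y:\ t\le\alpha}c\,\ell\le C\sum_{x,y:\ \alpha<t<\beta}c\,\big(\ell+(\eta_t(x)-\eta_t(y))^2\big)+\eps\,m(\{f>t\}).
\end{equation}
On each edge we have
\[
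\int_\alpha^\beta(\eta_t(x)-\eta_t(y))^2\,2t\,dt\le4d^2/\delta^2.
\]
Indeed, if $\beta\le2d$, the integral is at most $\beta^2\le4d^2$. Otherwise $\alpha\ge\beta/4$, and the bound $|\eta_t(x)-\eta_t(y)|\le d/(\delta t)$ shows that the integral is at most $(2\log4)d^2/\delta^2$.

Integrate \eqref{eq:level} against $2t\,dt$. Using \eqref{eq:ab} and $\ell\le1$, we find
\begin{align*}
\sum_{x,y}c\,\ell\alpha^2
&\le C\sum_{x,y}c\,\ell\,(\beta^2-\alpha^2)+\frac{4C}{\delta^2}\cE(f)+\eps\sum_xm(x)f(x)^2\\
&\le\frac12\sum_{x,y}c\,\ell\alpha^2+\frac{6C}{\delta^2}\cE(f)+\eps\sum_xm(x)f(x)^2.
\end{align*}
Absorb the first term into the left side. The claim follows because $f(x)f(y)\le\beta^2\le2\alpha^2+2d^2/\delta$.
\end{proof}

To finish, set $\theta=1/(2C_1)$ and $f=\varphi/\psi$. By Claim~\ref{cl:hole}, the left side of \eqref{eq:hardy} is at most
\[
\sum_{x,y}c\,f(x)f(y)+\tfrac12\cE(f)+\tfrac\eps2\sum_x\varphi(x)^2=\sum_xf(x)^2\sum_yc+\tfrac\eps2\sum_x\varphi(x)^2.
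\]
By \eqref{eq:degree}, this is at most $(1+\tau+\eps/2)\sum_x\varphi(x)^2\le(1+\eps)\sum_x\varphi(x)^2$.
\end{proof}

\subsection{Proof of Proposition~\ref{pr:three}}

Uniform amenability lets us turn \eqref{eq:hardy} into a new transition function.

\begin{lem}\label{lem:step}
Suppose that $\G$ is uniformly amenable. For every transition function $P$ and $\eps\in(0,1)$, there are a Borel sparse labeling $q$ and a transition function $P'$ with
\[
w_{P'}\ge\frac{1-\eps}{(1+\eps)^2}\,(1+\theta\ell_q)\,w_P.
\]
\end{lem}

\begin{proof}
Take $q$ from Proposition~\ref{pr:hardy} and put $v=(1+\theta\ell_q)w_P/(1+\eps)$. By \eqref{eq:hardy}, the nonnegative symmetric matrix $v$ defines an operator $V$ of norm at most $1$ on $\ell^2([z])$ for every $z\in X$. The function
\[
h_z=\sum_{n\ge0}(1+\eps)^{-n}V^n\delta_z
\]
is finite and positive on $[z]$, depends on $z$ in a Borel way, and satisfies $Vh_z\le(1+\eps)h_z$. Choose a kernel $\lambda$ with error at most $\eps$ everywhere, and define
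\[
P'(x,y)=\frac{v(x,y)}{1+\eps}\sum_{z\in[x]}\lambda_x(z)\frac{h_z(y)}{h_z(x)}.
\]
Summing over $y$ shows that $P'$ is a transition function. By the Cauchy--Schwarz inequality,
\[
w_{P'}(x,y)\ge\frac{v(x,y)}{1+\eps}\sum_z\sqrt{\lambda_x(z)\lambda_y(z)}\ge\frac{v(x,y)}{1+\eps}\,(1-\eps).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:three}]
Start with $P_1(x,y)=1/\deg(x)$. For $n\ge1$, apply Lemma~\ref{lem:step} to $P_n$ and $\eps=2^{-n}$, obtaining $q^n$ and $P_{n+1}$. All weights are at most $1$, and $\prod_n(1-2^{-n})(1+2^{-n})^{-2}>0$. Hence $\prod_n(1+\theta\ell_{q^n})$ is finite on each edge. In particular, $\|q^n_x-q^n_y\|_1\to0$ whenever $x\mathrel Ey$.

Choose in a Borel way a label $a_n(x)$ of $q^n_x$-mass at least $\frac13$. Since $x\in a_n(x)$, each fiber of $a_n$ is a finite subset of a component. Let $g_n(x)$ be the least element of the fiber of $x$ in a fixed Borel linear order. Let $S\subseteq[x]$ be finite. For large $n$ we have $\|q^n_x-q^n_y\|_1<\frac13$ for all $y\in S$. Then every $a_n(y)$ with $y\in S$ is an atom of $q^n_x$, and so $|g_n(S)|\le3$.
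\end{proof}

\section{Measure-hyperfinite graphs}\label{sec:mh}

\subsection{From measures to kernels}

We first replace measure-hyperfiniteness by a pointwise condition.

\begin{lem}\label{lem:diag}
For any kernels $(\lambda^{a,n})_{a,n\in\N}$ there are kernels $\lambda^n$ such that, for all $x$,
\[
\limsup_n\err(\lambda^n,x)\le\limsup_a\,\limsup_n\err(\lambda^{a,n},x).
\]
\end{lem}

\begin{proof}
Put $u_a(x)=\limsup_n\err(\lambda^{a,n},x)$. Let $k_n(x)$ be the largest $k\le n$ such that $\err(\lambda^{a,n},x)\le u_a(x)+2^{-a}$ for all $a<k$. Then $k_n\to\infty$ pointwise. Define
\[
h_n(x)=\max\Big\{1,\min_{y\in[x]}\big(k_n(y)+\rho(x,y)\big)\Big\},\qquad\lambda^n_x=\frac1{h_n(x)}\sum_{a<h_n(x)}\lambda^{a,n}_x.
\]
The function $h_n$ changes by at most $1$ along an edge, and $h_n\to\infty$ pointwise because balls are finite. For large $n$ we have $h_n(x)\le k_n(x)$, and then
\[
\err(\lambda^n,x)\le\frac2{h_n(x)}+\frac1{h_n(x)}\sum_{a<h_n(x)}\big(u_a(x)+2^{-a}\big).
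\]
Now let $n\to\infty$.
\end{proof}

\begin{lem}\label{lem:amenable}
If $\G$ is measure-hyperfinite, then it is amenable.
\end{lem}

\begin{proof}
Fix $\eps>0$. Call $Y\subseteq X$ \emph{good} if there are kernels $\lambda^n$ with $\limsup_n\err(\lambda^n,x)\le\eps$ for all $x\in Y$. By Lemma~\ref{lem:diag}, an increasing union of a sequence of good sets is good. By the same lemma, it suffices to show that $X$ is good for each $\eps$. We follow the proof of Choquet's capacitability theorem.

Let a countable group $\Gamma$ generate $E$ by a Borel action. Choose a compatible zero-dimensional Polish topology on $X$ such that the action is continuous, the fixed-point set of each $\gamma\in\Gamma$ is clopen, and $\{x:\text{the set of neighbors of $x$ is }F\cdot x\}$ is clopen for each finite $F\subseteq\Gamma$ (see \cite[Section~13]{kechris1995}). We may then regard $X$ as a closed subset of $\N^\N$. Call a kernel \emph{simple} if it has the form $\lambda_x=\sum_{\gamma\in F}f_\gamma(x)\delta_{\gamma x}$, with $F$ finite and each $f_\gamma\ge0$ continuous. Simple kernels form a convex set, and $\err(\lambda,\cdot)$ is continuous for each of them.

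For every Borel probability measure $\mu$, some simple $\lambda$ has $\int\err(\lambda,x)\,d\mu<\eps$. To see this, take a quasi-invariant $\mu'\gg\mu$ and write $E$, on an invariant $\mu'$-conull set, as an increasing union of finite Borel relations. A Borel selector for a late enough relation gives a Borel $g:X\to\Gamma$ such that the kernel $\delta_{g(x)x}$ satisfies the inequality. There are continuous maps $g_k:X\to\Gamma$ with finite range such that $g_k(x)=g(x)$ eventually, for $\mu'$-almost every $x$. By quasi-invariance this holds at all points of almost every class. So $\delta_{g_k(x)x}$ works for large $k$, by dominated convergence.

Let $K\subseteq X$ be compact and nonempty. The continuous functions on $K$ that dominate $\err(\lambda,\cdot)$ for some simple $\lambda$ form a convex set. If this set missed the open convex set $\{f:\max f<\eps\}$, the Hahn--Banach theorem would give a probability measure on $K$ contradicting the previous paragraph. So some simple kernel has error less than $\eps$ on $K$, and hence on a neighborhood of $K$. Thus every compact set has a good open neighborhood.

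Suppose that $X$ is not good. Using closure under increasing unions, choose $a_0,a_1,\dots$ so that none of the sets $X_k=\{x\in X:x(i)\le a_i\text{ for all }i<k\}$ is good. The set $\bigcap_kX_k$ is compact. Each of its open neighborhoods contains some $X_k$, since any sequence $x_k\in X_k$ has a subsequence converging to a point of $\bigcap_kX_k$. So some $X_k$ is good, which is a contradiction.
\end{proof}

\subsection{Three large lifts}

\begin{prop}\label{pr:lift1}
If $\G$ is amenable, then it has a uniformly amenable large lift.
\end{prop}

\begin{proof}
Let $(\lambda^a)_{a\in\N}$ witness amenability. Put
\[
Z_{n,a}=\{x:\err(\lambda^a,x)>2^{-n}\},\qquad\eta_{n,a}(x)=\min\{1,2^{-n}\rho(x,Z_{n,a})\}.
\]
For fixed $n$ and $x$, we have $\eta_{n,a}(x)=1$ for all large $a$. Apply Lemma~\ref{lem:large} with $Y_{s\cat a}=\{\eta_{|s|,a}=1\}$ to obtain a large set $U$.

Fix $N$. For $(p,x)\in U$ and $n\ge N$, let
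\[
\alpha_n(p,x)=\eta_{n,p(n)}(x)\prod_{N\le i<n}\big(1-\eta_{i,p(i)}(x)\big).
\]
This is the distribution of the first success in independent trials with success probabilities $\eta_{n,p(n)}(x)$. Its total mass is $1$, because one of these probabilities equals $1$. Coupling the trials at adjacent vertices $x$ and $y$ gives $\sum_n|\alpha_n(p,x)-\alpha_n(p,y)|\le2\sum_{n\ge N}2^{-n}$. Also, $\alpha_n(p,x)>0$ implies $\err(\lambda^{p(n)},x)\le2^{-N}$. So $\sum_n\alpha_n(p,x)\lambda^{p(n)}_x$ defines a kernel for $\G[U]$ with error at most $5\cdot2^{-N}$ everywhere.
\end{proof}

The next proof uses the idea, from \cite[Section~7]{cjmst2023}, of building a hyperfinite subrelation of bounded index.

\begin{prop}\label{pr:lift2}
If $\G$ is uniformly amenable, then it has a hyperfinite large lift.
\end{prop}

\begin{proof}
Take $(g_a)_{a\in\N}$ from Proposition~\ref{pr:three}. Define finite-to-one Borel maps $h_s$ for $s\in\N^{<\N}$ by $h_\emptyset=\mathrm{id}$ and $h_{s\cat a}=g_a\circ h_s$. The sets $Y^j_s=\{x:|h_s(B_j(x))|\le3\}$, for $j\in\N$, satisfy the hypothesis of Lemma~\ref{lem:large}. Let $U$ be the resulting large set.

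On $U$, let $F_n$ relate $(p,x)$ and $(p,y)$ when $h_{p\rest n}(x)=h_{p\rest n}(y)$. These are increasing finite Borel subrelations of the connectedness relation of $\G[U]$. Any four points of a component lie in one ball, so two of them are $F_n$-related for some $n$. Thus each component contains at most three classes of the hyperfinite relation $\bigcup_nF_n$. It follows that $\G[U]$ is hyperfinite.
\end{proof}

The last step is modeled on the Baire category construction of Conley and Miller \cite{cm2016}.

\begin{prop}\label{pr:lift3}
If $\G$ is hyperfinite, then it has a large lift with $\asi_B\le1$.
\end{prop}

\begin{proof}
Write $E$ as an increasing union of finite Borel relations $F_a$. Fix $r\ge1$. We define Borel sets $V_s$, for $s\in\N^{<\N}$, with finite $r$-components. Let $V_\emptyset=\emptyset$. Given $V_s$, let $K_s(x)$ be the $r$-component of $x$ in $V_s\cup\{x\}$, which is finite by local finiteness. Put
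\[
V_{s\cat a}=V_s\cup\{x:B_r(K_s(x))\subseteq[x]_{F_a}\}.
\]
Suppose that $x,x'\in V_{s\cat a}\setminus V_s$ are joined by a chain with steps of length at most $r$ and all other points in $V_s$. Then $x'\in B_r(K_s(x))$, so $x\mathrel{F_a}x'$. Therefore each $r$-component of $V_{s\cat a}$ contains only finitely many new points. It is either an $r$-component of $V_s$ or the union of the sets $K_s(x)$ over its new points, and so it is finite.

Every vertex lies in $V_{s\cat a}$ for all large $a$. For $i\in\{0,1\}$, put
\[
Y^{r,i}_{s\cat a}=\{x:B_r(K_s(x))\subseteq V_{s\cat a}\}\quad\text{if }|s|\equiv i\pmod2,
\]
and $Y^{r,i}_{s\cat a}=X$ otherwise. Apply Lemma~\ref{lem:large} to these sets, for all $r$ and $i$ at once, to obtain a large set $U$.

Again fix $r$. Color $(p,x)\in U$ by the parity of the least $n$ with $x\in V_{p\rest n}$. If $(p,x)$ has color $i$, there is $n\equiv i\pmod 2$ such that $x\in V_{p\rest n}$ and $K=K_{p\rest n}(x)$ satisfies $B_r(K)\subseteq V_{p\rest(n+1)}$. The points of $B_r(K)\setminus K$ lie outside $V_{p\rest n}$, so they have color $1-i$. Hence the $r$-component of $(p,x)$ in its color class is contained in the finite set $\{p\}\times K$.
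\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:structure}(ii)]
Apply Lemma~\ref{lem:amenable}, and then Propositions~\ref{pr:lift1}, \ref{pr:lift2} and~\ref{pr:lift3} in turn. The graph $\G_3$ is hyperfinite because it is a lift of $\G_2$.
\end{proof}

\begin{cor}\label{cor:general}
Let $\cP$ be an admissible property that holds for all hyperfinite graphs with $\asi_B\le1$. If $\G$ is measure-hyperfinite and fails $\cP$, then $\cP$ is $\Sig$-complete on the lifts of $\G$.
\end{cor}

\begin{proof}
In Theorem~\ref{thm:structure}(ii), the graph $\G_0$ fails $\cP$ and $\G_3$ has it. So for some $i<3$, the graph $\G_i$ fails $\cP$ while its large lift $\G_{i+1}$ has $\cP$. Apply Proposition~\ref{pr:criterion} to $\G_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(ii). If $\G$ is not measure-hyperfinite, replace it by the hyperfinite lift from Theorem~\ref{thm:structure}(i). Then apply Corollary~\ref{cor:general} to the property $\asi_B<\infty$.

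(i). The hypothesis implies $\asdim(\G)<\infty$, and $\asi_B(\G)=\infty$ by Theorem~\ref{thm:cjmst}. Every lift $\cH$ of $\G$ has finite classical dimension. So, again by Theorem~\ref{thm:cjmst}, $\asdim_B(\cH)<\infty$ if and only if $\asi_B(\cH)<\infty$. Now apply (ii).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:classes}]
The set in question is $\Sig$. If the two dimensions differ for some member of $\mathcal K$, it is $\Sig$-complete by Theorem~\ref{thm:main}(i), and in particular not $\Coan$.

Otherwise it equals $\{\G\in\mathcal K:\asdim(\G)<\infty\}$. By compactness, $\asdim(\G)\le d$ if and only if for every $r$ there is $M$ such that each finite set of vertices can be partitioned into $d+1$ sets whose $r$-components have diameter at most $M$. For locally finite graphs, the relation $\rho(x,y)\le r$ is $\mathbf{\Delta}^1_1$ in the codes by the effective Lusin--Novikov theorem. So this condition is $\Coan$.
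\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:groups}]
A lift of the Schreier graph of a free Borel action of $\Gamma$ is the Schreier graph of the unique action that preserves components and makes the lifting map equivariant. This action is free and Borel, uniformly over the families constructed in Proposition~\ref{pr:criterion}. Every nonempty free action has classical dimension $\asdim(\Gamma)$, so (ii) follows from Theorem~\ref{thm:main}(i).

If $\Gamma$ is nonamenable, then a free pmp action of $\Gamma$ is not measure-hyperfinite \cite[Proposition~1.7]{jkl2002}. Theorem~\ref{thm:structure}(i) gives a free hyperfinite action with $\asi_B=\infty$, and hence with $\asdim_B=\infty$. Applying Theorem~\ref{thm:main} to this action proves (i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hyp}]
If some measure-hyperfinite graph is not hyperfinite, apply Corollary~\ref{cor:general} to hyperfiniteness. Otherwise the two notions coincide. By a theorem of Segal (see \cite{tserunyan}), a relation that is hyperfinite $\mu$-almost everywhere has a witness to this that is $\Delta^1_1$ in $\mu$ and a code of the relation. Therefore measure-hyperfiniteness is $\Coan$ in the codes.
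\end{proof}

\section{Open problems}\label{sec:open}

\subsection{Amenable groups}
Corollary~\ref{cor:groups} determines the complexity for all nonamenable groups and for all groups of infinite asymptotic dimension. For the remaining groups it leaves two possibilities, and we do not decide between them. A positive answer to the following question would mean that the problem is $\Sig$-complete exactly for the nonamenable groups of finite asymptotic dimension.

\begin{quest}
Let $\Gamma$ be a finitely generated amenable group with $\asdim(\Gamma)<\infty$. Does every free Borel action of $\Gamma$ have finite Borel asymptotic dimension?
\end{quest}

\subsection{The number of lifts}
The proof of Corollary~\ref{cor:general} does not identify the step at which the property changes, so the family it produces may depend on the property. A positive answer to the next question would remove this case distinction.

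\begin{quest}
Does every measure-hyperfinite locally finite Borel graph have a single large lift that is hyperfinite and has $\asi_B\le1$?
\end{quest}

\end{document}
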